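\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{On directed path and cycle densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotically smallest number of directed paths, and of directed cycles, of any fixed length in a digraph with a given arc density. At each density one construction is extremal for all lengths. For paths, this solves the minimal \(N\)-correlation problem for \(0\)--\(1\) valued two-block factors, whose case \(N=2\) was settled by de Valk in 1988. We prove more generally that the two-block factors with a given marginal have a least element in the supermodular order.
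\end{abstract}

\section{Introduction}\label{SEC:Intro}

Let \(D\) be an \(n\)-vertex digraph with adjacency matrix \(A\). Two vertices may be joined by arcs in both directions. Write \(\vec P_\ell\) and \(\vec C_\ell\) for the directed path and the directed cycle with \(\ell\) arcs, and put
\[
p(D)\coloneqq\frac{\one^{T}A\one}{n^2},\qquad
t(\vec P_\ell,D)\coloneqq\frac{\one^{T}A^\ell\one}{n^{\ell+1}},\qquad
t(\vec C_\ell,D)\coloneqq\frac{\tr A^\ell}{n^{\ell}}.
\]
Up to an error \(O_\ell(1/n)\), the last two quantities are the normalized numbers of labeled copies of \(\vec P_\ell\) and \(\vec C_\ell\). We study how small they can be when the \emph{arc density} \(p(D)\) is given.

For undirected graphs, minimizing the density of a subgraph at a given edge density is a classical supersaturation problem. For cliques the answer was conjectured by Lov\'asz and Simonovits~\cite{LS}. It was proved by Razborov~\cite{Raz} for triangles, by Nikiforov~\cite{Nik} for \(K_4\), and by Reiher~\cite{Rei} in general. For longer odd cycles, the minimum at the Tur\'an densities was found by Bennett, Dudek, Lidick\'y and Pikhurko~\cite{BDLP} for \(C_5\), and by Im, Kim and Yang~\cite{IKY} for all odd lengths. In digraphs the thresholds are well understood. By the Gallai--Roy theorem, walks of length \(\ell\) appear above arc density \(\frac{\ell-1}{2\ell}\) (see~\cite{TW} for a probabilistic version). By a theorem of H\"aggkvist and Thomassen~\cite{HT}, directed cycles of every fixed length appear in large digraphs above density \(1/2\).

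The problem for paths has its own history in probability theory. Let \(\xi_0,\xi_1,\dots\) be independent and uniform on \([0,1]\), and let \(W\colon[0,1]^2\to\{0,1\}\) be measurable. The process
\[
X_i\coloneqq W(\xi_{i-1},\xi_i),\qquad i\ge1,
\]
is a \emph{two-block factor} of \emph{density} \(\PP(X_1=1)\). Its \emph{\(N\)-correlation} is \(\PP(X_1=\dots=X_N=1)\). If \(W\) is the step function given by the adjacency matrix of \(D\), then the density is \(p(D)\) and the \(N\)-correlation is \(t(\vec P_N,D)\). Two-block factors are the basic examples of one-dependent processes, and their runs of ones have been studied since the 1980s~\cite{Jan,dV88,dV89,AGKV}.

We now describe the extremal construction. Let \(p\in[0,1]\setminus\{1/2\}\) and \(k\coloneqq\lfloor 1/|2p-1|\rfloor\). There is a unique \(a\in(\frac1{k+1},\frac1k]\) with \(ka^2+(1-ka)^2=|2p-1|\). Set
\begin{equation}\label{eq:w}
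w(p)\coloneqq(\underbrace{a,\dots,a}_{k},\,1-ka).
\end{equation}
Split \(n\) vertices into \(k+1\) ordered classes in the proportions \(w(p)\), and draw all arcs from earlier classes to later ones. If \(p>1/2\), draw also all arcs inside the classes. Call the resulting digraph \(D_{p,n}\), and let \(D_{1/2,n}\) be the transitive tournament. Then \(p(D_{p,n})\to p\), and the densities of \(\vec P_\ell\) and \(\vec C_\ell\) in \(D_{p,n}\) tend, respectively, to
\begin{equation}\label{eq:FG}
F_\ell(p)\coloneqq
\begin{cases}
e_{\ell+1}(w(p)), & p<1/2,\\
1/(\ell+1)!, & p=1/2,\\
h_{\ell+1}(w(p)), & p>1/2,
\end{cases}
\qquad\quad
G_\ell(p)\coloneqq
\begin{cases}
0, & p\le1/2,\\
ka^\ell+(1-ka)^\ell, & p>1/2.
\end{cases}
\end{equation}
Here \(e_j\) and \(h_j\) are the elementary and the complete homogeneous symmetric polynomials. The formulas change at the \emph{critical points} \(p=\frac12(1\pm\frac1k)\), which accumulate at \(1/2\) from both sides.

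The first nontrivial case was solved by de Valk, who later treated the corresponding finite matrix problem as well~\cite{dV89}.

\begin{theorem}[de Valk~\cite{dV88}]\label{THM:deValk}
The minimal \(2\)-correlation of a two-block factor of density \(p\) is \(F_2(p)\).
\end{theorem}

To the best of our knowledge, the minimal \(N\)-correlation has not been determined for any \(N\ge3\), nor has the minimal density of \(\vec C_\ell\) for any \(\ell\ge3\). Two parts of these problems follow from general theorems. For \(p\ge3/4\), the bounds \(F_\ell(p)\) and \(G_\ell(p)\) are Shearer's optimal form of the local lemma~\cite{She}, applied to a path and to a cycle as dependency graphs. For digraphs with no pair of opposite arcs, the bound \(F_\ell(p)\) follows from Reiher's theorem, because every tournament has a Hamilton path. Our main result covers all digraphs and all densities.

\begin{theorem}\label{THM:digraphs}
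For every digraph \(D\),
\[
t(\vec P_\ell,D)\ge F_\ell(p(D))\quad\text{for all }\ell\ge2,
\qquad\text{and}\qquad
t(\vec C_\ell,D)\ge G_\ell(p(D))\quad\text{for all }\ell\ge3.
\]
\end{theorem}

The digraphs \(D_{p,n}\) show that both bounds are asymptotically sharp for every \(p\) and \(\ell\). For example, the density of directed triangles is at least \((2p-1)^2\) when \(p\ge1/2\), and this simpler bound is sharp at the critical points.

The statement about paths is a special case of a stronger one. For \(f\colon\{0,1\}^N\to\mathbb R\), let \(\Delta_if\) be the value of \(f\) with the \(i\)th coordinate set to \(1\), minus its value with that coordinate set to \(0\). The function \(f\) is \emph{supermodular} if \(\Delta_i\Delta_jf\ge0\) for all \(i\ne j\). For \(0\)--\(1\) valued processes, we write \(Y\preceq X\) if
\[
\E f(Y_1,\dots,Y_N)\le\E f(X_1,\dots,X_N)
\]
for every \(N\) and every supermodular \(f\). This is the \emph{supermodular order}.

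The limit of \(D_{p,n}\) defines a two-block factor \(X^{(p)}\) of density \(p\). Explicitly, let \(Z_0,Z_1,\dots\) be independent, with distribution \(w(p)\) on \(\{1,\dots,k+1\}\) if \(p\ne1/2\), and uniform on \([0,1]\) if \(p=1/2\). Then \(X^{(p)}_i\) is the indicator of \(Z_{i-1}<Z_i\) if \(p\le1/2\), and of \(Z_{i-1}\le Z_i\) if \(p>1/2\).

\begin{theorem}\label{THM:supermodular}
Every two-block factor \(X\) of density \(p\) satisfies \(X^{(p)}\preceq X\).
\end{theorem}

The functions \(\prod_{i\in S}b_i\) and \(\prod_{i\in S}(1-b_i)\) of \(b\in\{0,1\}^N\) are supermodular, and so is every convex function of \(\sum_{i\in S}b_i\). This gives the following consequence, which contains Theorem~\ref{THM:deValk}.

\begin{corollary}\label{COR:correlations}
For every \(N\ge2\), the minimal \(N\)-correlation of a two-block factor of density \(p\) is \(F_N(p)\). Moreover, for every finite set \(S\) of indices and every convex function \(\varphi\), the process \(X^{(p)}\) minimizes each of
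\[
\PP(X_i=1\text{ for all }i\in S),\qquad
\PP(X_i=0\text{ for all }i\in S),\qquad
\E\,\varphi\Big(\sum_{i\in S}X_i\Big)
\]
among the two-block factors of density \(p\).
\end{corollary}

Section~\ref{SEC:Models} introduces block models and reduces both theorems to a statement about matrices, Theorem~\ref{THM:matrix}. Its proof is outlined in Section~\ref{SEC:Overview}, prepared in Section~\ref{SEC:Lemmas} and carried out in Section~\ref{SEC:Proof}. Section~\ref{SEC:Concluding} contains a stability result and an open problem. We write \([n]=\{1,\dots,n\}\), and \([z^j]R\) denotes the coefficient of \(z^j\) in a formal power series \(R\).

\section{Matrices and Block Models}\label{SEC:Models}

Let \(X\) be a two-block factor defined by \(W\). We say that points \(s_1,\dots,s_j\) \emph{form a walk} if \(W(s_i,s_{i+1})=1\) for all \(i<j\). Let \(r_j\) be the probability that \(j\) independent uniform points form a walk. Thus \(r_0=r_1=1\), the density is \(r_2\), and the \(N\)-correlation is \(r_{N+1}\). The \emph{run series} of \(X\) is
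\[
R(z)\coloneqq\sum_{j\ge0}r_jz^j.
\]
A \emph{run} of a finite set \(S\) of positive integers is a maximal interval of integers in \(S\). Different runs involve disjoint sets of the variables \(\xi_i\), so
\begin{equation}\label{eq:runs}
\E\prod_{i\in S}X_i=\prod_{Q\text{ a run of }S}r_{|Q|+1}.
\end{equation}
Every function on \(\{0,1\}^N\) is a linear combination of the monomials \(\prod_{i\in S}b_i\). Hence \(\E f(X_1,\dots,X_N)\) is a polynomial in \(r_2,\dots,r_{N+1}\) that depends only on \(f\). In particular, \(R\) determines the law of \(X\).

A \emph{block model} \(M=(x;y;\gamma)\) consists of finitely many nonnegative numbers \(x_i\), \(y_j\) and \(\gamma\) with sum \(1\). Divide \([0,1]\) into intervals of these lengths, called \emph{blocks}, arranged in any order. Let \(W=1\) from an earlier block to a later one, and \(W=0\) from a later block to an earlier one. Inside the blocks, let
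\begin{itemize}
\item \(W=1\) on each block of length \(x_i\) (a \emph{full} block);
\item \(W=0\) on each block of length \(y_j\) (an \emph{empty} block);
\item \(W(s,s')=1\) exactly when \(s<s'\) on the block of length \(\gamma\) (the \emph{linear} block).
\end{itemize}
Denote the resulting two-block factor by \(X^M\).

A sequence of points forms a walk exactly when it visits the blocks in weakly increasing order and its part in each block forms a walk. The probability that \(j\) random points all lie in a given block and form a walk is the coefficient of \(z^j\) in \(1/(1-x_iz)\), \(1+y_jz\) or \(e^{\gamma z}\), according to the type of the block. The run series of \(X^M\) is therefore
\begin{equation}\label{eq:RM}
R_M(z)=e^{\gamma z}\,\frac{\prod_j(1+y_jz)}{\prod_i(1-x_iz)},
\end{equation}
and the law of \(X^M\) does not depend on the order of the blocks. For a set \(\cI\) of blocks, let \(R_\cI\) be the product of the factors in~\eqref{eq:RM} that belong to \(\cI\). By the same argument,
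\begin{equation}\label{eq:RI}
[z^j]R_\cI=\PP(j\text{ random points all lie in blocks of }\cI\text{ and form a walk}).
\end{equation}
Comparing coefficients of \(z^2\) in~\eqref{eq:RM} shows that the density of \(M\) is \(\frac12(1+\sum_ix_i^2-\sum_jy_j^2)\). We also put
\[
\sigma_\ell(M)\coloneqq\sum_ix_i^\ell.
\]

Let \(M_p\) be the model that consists of full blocks of lengths \(w(p)\) if \(p>1/2\), of empty blocks of lengths \(w(p)\) if \(p<1/2\), and of the linear block alone if \(p=1/2\). Then \(X^{M_p}\) has the law of \(X^{(p)}\), and \([z^{\ell+1}]R_{M_p}=F_\ell(p)\) and \(\sigma_\ell(M_p)=G_\ell(p)\). All these quantities are continuous in \(p\) on \([0,1]\) (see Appendix~\ref{APP:calc}). Hence so is \(\E f(X^{(p)}_1,\dots,X^{(p)}_N)\), for every \(f\).

Finally, for an \(n\times n\) matrix \(A\) with entries in \(\{0,1\}\), let \(X^A\) be the two-block factor of the corresponding step function. The \emph{density} of \(A\) is \(\one^TA\one/n^2\). Ones on the diagonal are allowed.

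\begin{theorem}\label{THM:matrix}
Let \(A\) be an \(n\times n\) matrix with entries in \(\{0,1\}\) and density \(p\). Then \(X^{(p)}\preceq X^A\), and \(\tr A^\ell\ge G_\ell(p)\,n^\ell\) for every \(\ell\ge2\).
\end{theorem}

Theorem~\ref{THM:digraphs} follows at once, using the supermodular function \(b_1\cdots b_\ell\) for paths. To deduce Theorem~\ref{THM:supermodular}, approximate \(W\) in \(L^1\) by \(0\)--\(1\) valued step functions \(W_n\) on uniform grids. The laws of the first \(N\) terms of the two processes differ by at most \(N\|W-W_n\|_1\) in total variation. We may therefore apply Theorem~\ref{THM:matrix} to \(W_n\) and pass to the limit, by the continuity in \(p\) noted above.

\section{Proof Overview}\label{SEC:Overview}

The proof of Theorem~\ref{THM:matrix} has three steps.

First we rearrange the entries of \(A\). Call a \(0\)--\(1\) matrix a \emph{staircase} if each row is nondecreasing from left to right and each column is nonincreasing from top to bottom. Schwarz~\cite{Sch} used this shape to minimize the spectral radius of a nonnegative matrix, and the sum of the entries of its square, over all rearrangements of its entries; see also Brualdi and Solheid~\cite{BS}. We show that some staircase is at least as good as \(A\) for all supermodular functions at once, and, up to a negligible error, for closed walks. The tool is the two-point case of Lorentz's rearrangement inequality~\cite{Lor}, applied at one position of the walk after another.

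Second, a staircase and its complement both have only real nonnegative eigenvalues. It follows that the run series of a staircase has the form~\eqref{eq:RM}. So the process of any staircase has the same law as that of a block model, even if the matrix has no block structure. Related facts are the real-rootedness of chain polynomials of semiorders~\cite{Sta} and the description of descent processes by series such as~\eqref{eq:RM} in~\cite{BDF}.

Third, we optimize over block models by varying the lengths of the blocks while keeping the density fixed. The main point is a first-variation formula (Lemma~\ref{LEM:variation}). It says that if the run series moves in the direction \(-z^3R_\cI R_\cJ\), then the process moves down in the supermodular order. Two variations of this kind are enough. One cancels a full block against an empty block. The other changes three blocks of the same type while fixing their sum and their sum of squares. The only model that survives is \(M_p\). That vectors of the form~\eqref{eq:w} minimize higher power sums under such constraints is known; see, for instance, Ma and Tang~\cite{MT}.

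\section{Auxiliary Lemmas}\label{SEC:Lemmas}

We begin with the rearrangement.

\begin{lemma}\label{LEM:staircase}
For every \(n\times n\) matrix \(A\) with entries in \(\{0,1\}\), there is an \(n\times n\) staircase \(S\) of the same density such that \(X^S\preceq X^A\) and
\[
\tr S^\ell-\tr S\le\tr A^\ell-\tr A\qquad\text{for all }\ell\ge2.
\]
\end{lemma}

\begin{proof}
Fix indices \(u<v\). For a \(0\)--\(1\) matrix \(B\), define two operations.
\begin{itemize}
\item To obtain \(B^{\uparrow}\), in each column reorder the entries in rows \(u\) and \(v\) so that the larger one is in row \(u\).
\item To obtain \(B^{\rightarrow}\), in each row reorder the entries in columns \(u\) and \(v\) so that the larger one is in column \(v\).
\end{itemize}
Put \(A^*\coloneqq(A^{\uparrow})^{\rightarrow}\). It has the same density as \(A\). Each exchange of two distinct entries strictly increases \(\sum_{i,j}(j-i)A(i,j)\), and if \(A\) is not a staircase, then an exchange occurs for some pair \(u<v\). So repeated steps \(A\mapsto A^*\) end in a staircase, and it suffices to prove the two inequalities with \(A^*\) in place of \(S\).

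Let \(f\) be supermodular on \(\{0,1\}^N\). For \(0\)--\(1\) matrices \(B_1,\dots,B_N\), set
\[
T(B_1,\dots,B_N)\coloneqq\sum_{i_0,\dots,i_N\in[n]}f\big(B_1(i_0,i_1),\dots,B_N(i_{N-1},i_N)\big).
\]
For \(1\le m\le N-1\), let \emph{step \(m\)} replace \((B_m,B_{m+1})\) by \((B_m^{\rightarrow},B_{m+1}^{\uparrow})\). We claim that it does not increase \(T\). Fix all indices except \(i_m\). The terms with \(i_m\notin\{u,v\}\) do not change. For \(i\in\{u,v\}\), write \(b_i=B_m(i_{m-1},i)\) and \(c_i=B_{m+1}(i,i_{m+1})\). Let \(g\) be \(f\) regarded as a function of its coordinates \(m\) and \(m+1\); the other coordinates are fixed. The claim follows from
\begin{equation}\label{eq:twopoint}
g(b_u\wedge b_v,\,c_u\vee c_v)+g(b_u\vee b_v,\,c_u\wedge c_v)\le g(b_u,c_u)+g(b_v,c_v).
\end{equation}
This is an equality unless \(\{(b_u,c_u),(b_v,c_v)\}=\{(0,0),(1,1)\}\), and in that case it is the supermodularity of \(g\).

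Let step \(0\) replace \(B_1\) by \(B_1^{\uparrow}\), and let step \(N\) replace \(B_N\) by \(B_N^{\rightarrow}\). These two steps only permute the terms of \(T\). Now start from \((A,\dots,A)\) and perform steps \(0,1,\dots,N\) in this order. Each copy of \(A\) undergoes first \(\uparrow\) and then \(\rightarrow\). Hence \(T(A^*,\dots,A^*)\le T(A,\dots,A)\), which proves \(X^{A^*}\preceq X^A\).

For the trace, write \(\tr A^\ell=\sum\prod_{m=1}^{\ell}A(i_{m-1},i_m)\), where \(i_\ell=i_0\). Group the terms according to the set \(L\) of positions \(m\) (modulo \(\ell\)) at which \(i_m\in\{u,v\}\).

Suppose first that \(L\) misses some position. After a rotation we may assume that \(0\notin L\). Fix the indices at the positions outside \(L\), and perform step \(m\) for each \(m\in L\) in increasing order. Since a product of bits is supermodular, \eqref{eq:twopoint} shows that the sum over this group does not increase. At the end, the factor at \((i_{m-1},i_m)\) is read from \(A\), \(A^{\uparrow}\), \(A^{\rightarrow}\) or \(A^*\), according as neither, only the first, only the second or both of these indices lie in \(\{u,v\}\). In all four cases it equals \(A^*(i_{m-1},i_m)\). So this group contributes at most as much to \(\tr (A^*)^\ell\) as to \(\tr A^\ell\).

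The remaining group contributes \(\tr B^\ell\) and \(\tr(B^*)^\ell\), where \(B\) and \(B^*\) are the principal submatrices of \(A\) and \(A^*\) on \(\{u,v\}\). The entry \(B^*(v,u)\) is the smallest of the four entries of \(B\). Thus either \(B=B^*\) is the all-ones matrix, or \(B^*\) is upper triangular. In the second case \(\tr(B^*)^\ell=\tr B^*\), while \(\tr B^\ell\ge\tr B\). In both cases,
\[
\tr(B^*)^\ell-\tr B^\ell\le\tr B^*-\tr B=\tr A^*-\tr A.
\]
Adding up over all groups completes the proof.
\end{proof}

A real matrix is \emph{totally nonnegative} if all its minors are nonnegative. The only outside result that we need is the theorem of Gantmacher and Krein that \emph{every eigenvalue of a square totally nonnegative matrix is real and nonnegative}; see~\cite[Section~6]{And}.

\begin{lemma}\label{LEM:spectrum}
For every \(n\times n\) staircase \(S\), there is a block model \(M\) such that \(X^S\) and \(X^M\) have the same law and \(\tr S^\ell=\sigma_\ell(M)\,n^\ell\) for all \(\ell\ge1\).
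\end{lemma}

\begin{proof}
Every square submatrix of a staircase is a staircase. In an \(m\times m\) staircase each row is determined by its sum, and the row sums are nonincreasing. If two rows coincide or some row is zero, the determinant is \(0\). Otherwise the row sums are \(m,m-1,\dots,1\), so the matrix is upper triangular with determinant \(1\). Hence \(S\) is totally nonnegative.

The complement \(\overline S\coloneqq\one\one^T-S\) becomes a staircase when the order of the indices is reversed, and this reversal is a similarity. Therefore the eigenvalues \(x_1,\dots,x_n\) of \(S/n\) and \(y_1,\dots,y_n\) of \(\overline S/n\) are real and nonnegative. Their total is \(\tr(\one\one^T)/n=1\), so \(M\coloneqq(x;y;0)\) is a block model, and \(\tr S^\ell=\sigma_\ell(M)n^\ell\).

For \(X^S\) we have \(r_j=\one^TS^{j-1}\one/n^j\) when \(j\ge1\). By the formula for the determinant of a rank-one perturbation, the run series of \(X^S\) is
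\[
1+\frac zn\,\one^T\Big(I-\frac zn S\Big)^{-1}\one
=\frac{\det\big(I-\frac znS+\frac zn\one\one^T\big)}{\det\big(I-\frac znS\big)}
=\frac{\det\big(I+\frac zn\overline S\big)}{\det\big(I-\frac znS\big)}
=\frac{\prod_j(1+y_jz)}{\prod_i(1-x_iz)}.
\]
This is \(R_M(z)\), so the two laws agree.
\end{proof}

The last lemma is the first-variation formula.

\begin{lemma}\label{LEM:variation}
Let \(M(s)\), \(0\le s\le s_0\), be block models such that the coefficients of \(R_{M(s)}\) are continuous on \([0,s_0]\) and differentiable on \((0,s_0)\). Suppose that for each \(s\in(0,s_0)\) there are a number \(c\ge0\) and sets \(\cI,\cJ\) of blocks of \(M(s)\) with
\begin{equation}\label{eq:direction}
\frac{\partial}{\partial s}R_{M(s)}(z)=-c\,z^3R_\cI(z)R_\cJ(z).
\end{equation}
Then \(M(s_0)\) and \(M(0)\) have the same density, and \(X^{M(s_0)}\preceq X^{M(0)}\).
\end{lemma}

\begin{proof}
The right side of~\eqref{eq:direction} has no term in \(z^2\), so the density is constant.

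Fix \(s\in(0,s_0)\). Realize \(M(s)\) by a function \(W\) in which the blocks of \(\cI\) come first, and also by a function \(W'\) in which the blocks of \(\cJ\) come last. Let \(\chi_\cI\) and \(\chi_\cJ\) be the indicators of the unions of these blocks in the respective arrangements. For \(j\ge1\), let \(\mu_j\) and \(\nu_j\) be the laws on \(\{0,1\}^j\) of
\[
\big(W(\xi_1,\xi_2),\dots,W(\xi_{j-1},\xi_j),\,\chi_\cI(\xi_j)\big)
\quad\text{and}\quad
\big(\chi_\cJ(\xi_1),\,W'(\xi_1,\xi_2),\dots,W'(\xi_{j-1},\xi_j)\big).
\]
Let \(\mu_0=\nu_0\) be the point mass at the empty word. We claim that for every \(f\colon\{0,1\}^N\to\mathbb R\),
\begin{equation}\label{eq:variation}
\frac{\dd}{\dd s}\,\E f\big(X^{M(s)}_1,\dots,X^{M(s)}_N\big)
=-c\sum_{i=1}^{N-1}\iint\Delta_i\Delta_{i+1}f\;\dd\mu_{i-1}\,\dd\nu_{N-i-1}.
\end{equation}
Here \(\mu_{i-1}\) acts on the coordinates \(1,\dots,i-1\), and \(\nu_{N-i-1}\) on the coordinates \(i+2,\dots,N\). For supermodular \(f\) the right side is at most \(0\), so~\eqref{eq:variation} implies the lemma.

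Both sides of~\eqref{eq:variation} are linear in \(f\), so we may assume that \(f(b)=\prod_{j\in S}b_j\) with \(S\subseteq[N]\). Then \(\Delta_i\Delta_{i+1}f\) vanishes unless \(i,i+1\in S\), in which case it is the product of the \(b_j\) over \(j\in S\setminus\{i,i+1\}\). Let \(Q\) be the run of \(S\) containing \(i\) and \(i+1\). Suppose that it has \(\alpha\) elements before \(i\) and \(\beta\) elements after \(i+1\).

For \(\alpha\ge1\), the last \(\alpha\) coordinates under \(\mu_{i-1}\) all equal \(1\) exactly when the last \(\alpha\) points form a walk that ends in a block of \(\cI\). As these blocks come first, such a walk lies entirely in them. By~\eqref{eq:RI} this event has probability \([z^\alpha]R_\cI\), which is also correct for \(\alpha=0\). In the same way, the first \(\beta\) coordinates under \(\nu_{N-i-1}\) all equal \(1\) with probability \([z^\beta]R_\cJ\).

Each other run \(Q'\) of \(S\) is separated from \(Q\) by an index outside \(S\). It therefore involves neither of the two indicator coordinates, and it depends on its own set of points. So it contributes an independent factor \(r_{|Q'|+1}\). The right side of~\eqref{eq:variation} thus equals
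\[
\sum_{Q}\Bigg(-c\sum_{\alpha+\beta=|Q|-2}[z^\alpha]R_\cI\cdot[z^\beta]R_\cJ\Bigg)\prod_{Q'\ne Q}r_{|Q'|+1},
\]
where \(Q\) and \(Q'\) range over the runs of \(S\). By~\eqref{eq:direction}, the expression in brackets is \(\dd r_{|Q|+1}/\dd s\). Hence the sum is the derivative of~\eqref{eq:runs}, as required.
\end{proof}

\section{Proof of Theorem~\ref{THM:matrix}}\label{SEC:Proof}

For block models \(M'\) and \(M\), write \(M'\le M\) if they have the same density, \(X^{M'}\preceq X^M\), and \(\sigma_\ell(M')\le\sigma_\ell(M)\) for all \(\ell\ge2\). This relation is transitive. We first show that \(M_p\le M\) for every block model \(M\) of density \(p\). Full and empty blocks of length zero will be discarded.

\begin{claim}\label{CLAIM:cancel}
For every block model \(M\), there is a model \(M'\le M\) that has no full block or no empty block.
\end{claim}

\begin{proof}
Suppose that \(M\) has a full block of length \(x>0\) and an empty block of length \(y>0\). For \(0\le s\le s_0\coloneqq\min\{x^2,y^2\}\), let \(M(s)\) be obtained by changing these two lengths to
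\[
x(s)=\sqrt{x^2-s}\qquad\text{and}\qquad y(s)=\sqrt{y^2-s},
\]
and adding the released length to the linear block. For \(0<s<s_0\), differentiation of~\eqref{eq:RM} gives (see Appendix~\ref{APP:calc})
\begin{equation}\label{eq:cancel}
\frac{\partial}{\partial s}R_{M(s)}(z)
=-\frac{x(s)+y(s)}{2}\,z^3\cdot\frac{R_{M(s)}(z)}{1+y(s)z}\cdot\frac1{1-x(s)z}.
\end{equation}
This is~\eqref{eq:direction}, where \(\cI\) consists of all blocks except the chosen empty one, and \(\cJ\) consists of the chosen full block. No full block grows, so no \(\sigma_\ell\) increases. By Lemma~\ref{LEM:variation} we get \(M(s_0)\le M\). At \(s=s_0\), at least one of the two blocks has disappeared. Repeating this step finitely many times proves the claim.
\end{proof}

\begin{claim}\label{CLAIM:pure}
Let \(M\) be a block model of density \(p\) with \(\gamma=0\), whose blocks are all full or all empty. Then \(M_p\le M\).
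\end{claim}

\begin{proof}
Let \(m\) be the number of blocks of \(M\). Consider the probability vectors \(w\in\mathbb R^m\) for which the model \(M^w\), with block lengths \(w\) and the same type of blocks as \(M\), satisfies \(M^w\le M\). All the quantities in the definition of \(\le\) are polynomials in \(w\), so these vectors form a nonempty compact set. Choose one that minimizes \(\sum_iw_i^3\).

Suppose that three entries of \(w\) satisfy \(w_1>w_2\ge w_3>0\). Write
\[
q(t)\coloneqq(t-w_1)(t-w_2)(t-w_3)=t^3-\varepsilon_1t^2+\varepsilon_2t-\varepsilon_3.
\]
For small \(s>0\), the polynomial \(q(t)+s\) is negative at \(0\), positive at \(w_2\), and negative at \((w_1+w_2)/2\). So it has three positive roots. Let \(M(s)\) be obtained from \(M^w\) by using these roots in place of \(w_1,w_2,w_3\), and let \(\mathcal T\) be the set of these three blocks. This keeps \(\varepsilon_1\) and \(\varepsilon_2\) fixed and replaces \(\varepsilon_3\) by \(\varepsilon_3-s\).

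\medskip
\noindent\underline{\textbf{The case of empty blocks:}} Here \(R_{\mathcal T}=1+\varepsilon_1z+\varepsilon_2z^2+(\varepsilon_3-s)z^3\), so
\[
\frac{\partial}{\partial s}R_{M(s)}=-z^3\,\frac{R_{M(s)}}{R_{\mathcal T}}.
\]
This is~\eqref{eq:direction} with \(\cI\) the set of blocks outside \(\mathcal T\) and \(\cJ=\emptyset\). Every \(\sigma_\ell\) is zero.

\medskip
\noindent\underline{\textbf{The case of full blocks:}} Here \(R_{\mathcal T}=\big(1-\varepsilon_1z+\varepsilon_2z^2-(\varepsilon_3-s)z^3\big)^{-1}\), so
\[
\frac{\partial}{\partial s}R_{M(s)}=-z^3R_{M(s)}R_{\mathcal T}.
\]
This is~\eqref{eq:direction} with \(\cI\) the set of all blocks and \(\cJ=\mathcal T\). Moreover, \(\log R_{M(s)}=\sum_{\ell\ge1}\sigma_\ell(M(s))z^\ell/\ell\), and its derivative \(-z^3R_{\mathcal T}\) has nonpositive coefficients. So no \(\sigma_\ell\) increases.

\medskip
In both cases Lemma~\ref{LEM:variation} gives \(M(s)\le M^w\le M\) for small \(s>0\). But the sum of the cubes of the three new lengths is \(\varepsilon_1^3-3\varepsilon_1\varepsilon_2+3(\varepsilon_3-s)\), which is smaller than before. This contradicts the choice of \(w\).

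Consequently, all positive entries of \(w\) are equal, except possibly for a single smaller one. Up to order and zero entries, \(w=(a,\dots,a,1-ka)\) with \(k\ge1\) entries equal to \(a\) and \(\frac1{k+1}<a\le\frac1k\). Since \(M^w\) has density \(p\), we have \(\sum_iw_i^2=|2p-1|\), with \(p>1/2\) for full blocks and \(p<1/2\) for empty blocks. Thus \(w=w(p)\) and \(M^w=M_p\).
\end{proof}

\begin{claim}\label{CLAIM:all}
Every block model \(M\) of density \(p\) satisfies \(M_p\le M\).
\end{claim}

\begin{proof}
By Claim~\ref{CLAIM:cancel}, we may assume that the blocks of \(M\) other than the linear one all have the same type. If there are no such blocks, choose the type to be full. Let \(M^{[m]}\) be obtained by replacing the linear block by \(m\) blocks of that type, each of length \(\gamma/m\).

Both \((1+\gamma z/m)^m\) and \((1-\gamma z/m)^{-m}\) tend coefficientwise to \(e^{\gamma z}\). Hence \(R_{M^{[m]}}\to R_M\), and the density \(p_m\) of \(M^{[m]}\) tends to \(p\). Also \(\sigma_\ell(M^{[m]})\to\sigma_\ell(M)\) for \(\ell\ge2\). Claim~\ref{CLAIM:pure} gives \(M_{p_m}\le M^{[m]}\). Letting \(m\to\infty\) and using the continuity in \(p\) from Section~\ref{SEC:Models}, we obtain \(M_p\le M\).
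\end{proof}

Now let \(A\) be an \(n\times n\) matrix with entries in \(\{0,1\}\) and density \(p\). Take the staircase \(S\) given by Lemma~\ref{LEM:staircase}, and the model \(M\) given by Lemma~\ref{LEM:spectrum} for \(S\). Both have density \(p\), and \(X^M\) has the law of \(X^S\). By Claim~\ref{CLAIM:all},
\[
X^{(p)}\preceq X^S\preceq X^A.
\]
For \(\ell\ge2\), the same three statements give
\[
\tr A^\ell\ge\tr S^\ell-n=\sigma_\ell(M)\,n^\ell-n\ge G_\ell(p)\,n^\ell-n.
\]
To remove the last term, apply this inequality to the matrix obtained from \(A\) by replacing each entry by a constant \(m\times m\) block. That matrix has density \(p\), and the trace of its \(\ell\)th power is \(m^\ell\tr A^\ell\). Hence \(\tr A^\ell\ge G_\ell(p)n^\ell-nm^{1-\ell}\) for all \(m\). Letting \(m\to\infty\) finishes the proof of Theorem~\ref{THM:matrix}.\qed

\section{Concluding Remarks}\label{SEC:Concluding}

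We have found the minimal densities of all directed paths and cycles at every arc density. We end with a stability statement, which is a quick consequence of the supermodular comparison, and with a question about other digraphs.

\subsection{Stability of Theorem~\ref{THM:supermodular}}

The function \(W\) defining an extremal process is far from unique; for instance, its blocks can be permuted. The law of the process, however, is already fixed by its \(2\)-correlation, and the dependence is linear.

\begin{theorem}\label{THM:stability}
Let \(X\) be a two-block factor of density \(p\) with \(\PP(X_1=X_2=1)=F_2(p)+\delta\). Then, for every \(N\), the laws of \((X_1,\dots,X_N)\) and \((X^{(p)}_1,\dots,X^{(p)}_N)\) differ by at most \(2(N-1)\delta\) in total variation. In particular, every two-block factor that attains the minimum in Theorem~\ref{THM:deValk} has the law of \(X^{(p)}\).
\end{theorem}

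\begin{proof}
Let \(g\) be the indicator of a subset of \(\{0,1\}^N\). Then \(|\Delta_i\Delta_jg|\le2\), so
\[
f(b)\coloneqq g(b)+2\sum_{i<j}b_ib_j
\]
is supermodular. For \(j-i\ge2\), the expectation of \(b_ib_j\) is \(p^2\) under both processes. For \(j-i=1\), it is larger by \(\delta\) under \(X\). Theorem~\ref{THM:supermodular}, applied to \(f\), therefore gives
\[
\E g\big(X^{(p)}_1,\dots,X^{(p)}_N\big)-\E g(X_1,\dots,X_N)\le2(N-1)\delta.
\]
Maximizing over \(g\) proves the theorem.
\end{proof}

\subsection{A General Problem}

Homomorphism densities are multiplicative over components. So Theorem~\ref{THM:digraphs} shows that \(D_{p,n}\) asymptotically minimizes the density of every disjoint union of directed paths and directed cycles, for every \(p\). This fails for the transitive triangle. Its density in \(D_{1/2,n}\) tends to \(1/6\), whereas the balanced complete bipartite digraph with arcs in both directions has arc density tending to \(1/2\) and contains no triangle.

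\begin{problem}
For which digraphs \(H\) does \(D_{p,n}\) asymptotically minimize the density of \(H\) at arc density \(p\), for every \(p\in[0,1]\)?
\end{problem}

Our results are asymptotically sharp, but they do not give the exact minimum of \(\one^TA^\ell\one\) for given numbers of rows and of ones, which de Valk~\cite{dV89} found for \(\ell=2\). By Lemma~\ref{LEM:staircase}, this minimum is always attained by a staircase.

\begin{thebibliography}{99}

\bibitem{AGKV} J. Aaronson, D. Gilat, M. Keane and V. de Valk, An algebraic construction of a class of one-dependent processes, \emph{Ann. Probab.} 17 (1989), 128--143.

\bibitem{And} T. Ando, Totally positive matrices, \emph{Linear Algebra Appl.} 90 (1987), 165--219.

\bibitem{BDLP} P. Bennett, A. Dudek, B. Lidick\'y and O. Pikhurko, Minimizing the number of 5-cycles in graphs with given edge-density, \emph{Combin. Probab. Comput.} 29 (2020), 44--67.

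\bibitem{BDF} A. Borodin, P. Diaconis and J. Fulman, On adding a list of numbers (and other one-dependent determinantal processes), \emph{Bull. Amer. Math. Soc.} 47 (2010), 639--670.

\bibitem{BS} R. A. Brualdi and E. S. Solheid, On the minimum spectral radius of matrices of zeros and ones, \emph{Linear Algebra Appl.} 85 (1987), 81--100.

\bibitem{HT} R. H\"aggkvist and C. Thomassen, On pancyclic digraphs, \emph{J. Combin. Theory Ser. B} 20 (1976), 20--40.

\bibitem{IKY} S. Im, T. Kim and H. Yang, Goodman-type lower bounds for odd cycles I: The dense regime, arXiv:2610.18277.

\bibitem{Jan} S. Janson, Runs in \(m\)-dependent sequences, \emph{Ann. Probab.} 12 (1984), 805--818.

\bibitem{Lor} G. G. Lorentz, An inequality for rearrangements, \emph{Amer. Math. Monthly} 60 (1953), 176--179.

\bibitem{LS} L. Lov\'asz and M. Simonovits, On the number of complete subgraphs of a graph II, in \emph{Studies in Pure Mathematics}, Birkh\"auser, Basel, 1983, 459--495.

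\bibitem{MT} J. Ma and T. Tang, Minimizing cycles in tournaments and normalized \(q\)-norms, \emph{Combinatorial Theory} 2 (2022).

\bibitem{Nik} V. Nikiforov, The number of cliques in graphs of given order and size, \emph{Trans. Amer. Math. Soc.} 363 (2011), 1599--1618.

\bibitem{Raz} A. A. Razborov, On the minimal density of triangles in graphs, \emph{Combin. Probab. Comput.} 17 (2008), 603--618.

\bibitem{Rei} C. Reiher, The clique density theorem, \emph{Ann. of Math.} 184 (2016), 683--707.

\bibitem{Sch} B. Schwarz, Rearrangements of square matrices with non-negative elements, \emph{Duke Math. J.} 31 (1964), 45--62.

\bibitem{She} J. B. Shearer, On a problem of Spencer, \emph{Combinatorica} 5 (1985), 241--245.

\bibitem{Sta} R. P. Stanley, Graph colorings and related symmetric functions: ideas and applications, \emph{Discrete Math.} 193 (1998), 267--286.

\bibitem{TW} W. T. Trotter and P. Winkler, Ramsey theory and sequences of random variables, \emph{Combin. Probab. Comput.} 7 (1998), 221--238.

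\bibitem{dV88} V. de Valk, The maximal and minimal 2-correlation of a class of 1-dependent 0--1 valued processes, \emph{Israel J. Math.} 62 (1988), 181--205.

\bibitem{dV89} V. de Valk, A problem on 0--1 matrices, \emph{Compositio Math.} 71 (1989), 139--179.

\end{thebibliography}

\appendix

\section{Supplementary Calculations}\label{APP:calc}

\noindent\textbf{\underline{Continuity in \(p\).}}
By~\eqref{eq:RM}, every block model satisfies
\[
\log R_M(z)=z+\sum_{j\ge2}\Big(\sum_ix_i^j-(-1)^j\sum_iy_i^j\Big)\frac{z^j}{j}.
\]
It therefore suffices to show that, for each \(j\ge2\), the power sum \(\sum_iw_i(p)^j\) is continuous for \(p\ne1/2\) and tends to \(0\) as \(p\to1/2\).

The map \(a\mapsto ka^2+(1-ka)^2\) is an increasing homeomorphism of \([\frac1{k+1},\frac1k]\) onto itself. As \(a\downarrow\frac1{k+1}\), the vector~\eqref{eq:w} tends to the vector with \(k+1\) equal entries. Up to a zero entry, this is the value of \(w(p)\) at \(|2p-1|=\frac1{k+1}\). This gives continuity for \(p\ne1/2\). Finally, \(\sum_iw_i(p)^j\le\sum_iw_i(p)^2=|2p-1|\).\qed

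\bigskip

\noindent\textbf{\underline{Derivation of~\eqref{eq:cancel}.}}
Abbreviate \(x(s)\) and \(y(s)\) to \(x\) and \(y\). Their derivatives are \(-1/(2x)\) and \(-1/(2y)\), so the length of the linear block has derivative \(1/(2x)+1/(2y)\). By~\eqref{eq:RM},
\begin{align*}
\frac{\partial}{\partial s}\log R_{M(s)}(z)
&=\frac{z}{2x}\Big(1-\frac1{1-xz}\Big)+\frac{z}{2y}\Big(1-\frac1{1+yz}\Big)\\
&=-\frac{z^2}{2}\Big(\frac1{1-xz}-\frac1{1+yz}\Big)
=-\frac{(x+y)\,z^3}{2(1-xz)(1+yz)}.
\end{align*}
Multiplying by \(R_{M(s)}(z)\) gives~\eqref{eq:cancel}.\qed

\end{document}
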